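\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=3.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\newtheorem*{SA}{Standing Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Short Proofs for the Feller-Dynkin Property]
{Short Proofs of Two Characterizations of the Feller-Dynkin Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Feller-Dynkin Process, Martingale Problem, Lyapunov Function,
Switching Diffusion, Random Evolution}

\begin{abstract}
We give short proofs of two results of Criens. The first characterizes the
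Feller-Dynkin property of a martingale problem by Lyapunov functions. The second
says that a diffusion with state-independent switching is Feller-Dynkin exactly
when the diffusions in all fixed environments are. Both implications of the
second result are read off from one formula, which is obtained by fixing the
path of the environment. The argument allows absorbing states and needs no
pathwise uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

When does the semigroup of a Markov process preserve the continuous functions
that vanish at infinity? Once continuity is known, this Feller-Dynkin property
says that a process started far away is unlikely to be in a given compact set at
a given time. Since a process is usually specified through a martingale problem
(MP), one would like to decide the question from the data of that problem.

Criens \cite{C} gave two answers. We prove both in full, using no result of
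\cite{C}. Theorems~\ref{t1}--\ref{t4} below contain the theorems with the same
numbers in that article.

The first answer consists of a Lyapunov condition that implies the property
(Theorem~\ref{t1}), one that excludes it (Theorem~\ref{t2}), and a converse to
the former (Theorem~\ref{t3}). For Theorems~\ref{t1} and~\ref{t3} we shorten the
original arguments but keep their ideas, a supermartingale bound and the
resolvent. For Theorem~\ref{t2} the original argument estimates the Laplace
transform of a hitting time from both sides, using an auxiliary Lyapunov
function and optional stopping in completed filtrations. We replace it by one
comparison with the resolvent.

The second answer concerns a diffusion $Y$ whose coefficients are switched by an
autonomous Feller-Dynkin chain $Z$. The pair $(Y,Z)$ is Feller-Dynkin if and
only if the diffusion in each fixed environment is (Theorem~\ref{t4}). Here the
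simplification is largest. The proof in \cite{C} represents the MP by a
stochastic differential equation and shows that the Brownian motion is
independent of the chain. It then uses a local form of pathwise uniqueness and
Yamada-Watanabe solution maps, restarts the equation at the random jump times,
and propagates convergence in probability from jump to jump. We fix the whole
path $z$ of the chain first. The switching times are then deterministic, the
transition operator $T^z_t$ of $Y$ is a finite product of the semigroups of the
fixed environments, and
\begin{equation}\label{intro}
E_{(x,i)}\big[F(Y_t,Z_t)\big]
=\int T^z_t\big[F(\cdot,z(t))\big](x)\,P^\star_i(dz),
\end{equation}
where $P^\star_i$ is the law of the chain. One implication follows by dominated
convergence. The other follows by keeping only the paths $z$ without a jump
before time $t$. Strong solutions and the absence of absorbing states, both
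assumed in \cite{C}, are not needed, and the $C_b$-Feller property of $(Y,Z)$
becomes a conclusion.

Several of the ingredients have a long history. The right-hand side of
\eqref{intro} is the expectation of a \emph{random evolution}, introduced by
Griego and Hersh \cite{GH} for finitely many strongly continuous semigroups; see
also Kurtz \cite{K}. In our setting there may be infinitely many semigroups, they
need not be strongly continuous, and the process is given only by its MP, so we
prove \eqref{intro} directly. Piecing together solutions of MPs is a method of
Stroock and Varadhan \cite[Section 6.1]{SV}, which Xi and Zhu \cite{XZ} applied
to switching processes. Shao \cite[Theorem 3.2]{S} related the strong Feller
property of a switching diffusion to that in the fixed environments. Tests for
the Feller-Dynkin property by comparison of sub- and supersolutions go back to
Azencott \cite{A}; see \cite{PS} for manifolds and \cite{W} for graphs. Our
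contribution is the shorter route from these ideas to the theorems of \cite{C}.
We do not revisit the integral tests or the existence, uniqueness and limit
theorems of that article.

Section~\ref{s2} fixes the notation. The Lyapunov criteria are proved in
Section~\ref{s3}, and switching diffusions are treated in Section~\ref{s4}.
These two sections are independent of each other.

\section{Martingale Problems and Their Feller Properties}\label{s2}

\subsection{The Setup}
Let $S$ be a locally compact Hausdorff space with a countable base. On the space
$\Omega$ of c\`adl\`ag paths $\R_+\to S$ we have the coordinate process $X$ and
the $\sigma$-fields $\cF\triangleq\sigma(X_s,s\ge0)$,
$\cF^o_t\triangleq\sigma(X_s,s\le t)$ and
$\cF_t\triangleq\bigcap_{s>t}\cF^o_s$. The default filtration is $(\cF_t)$.

The data of an MP are a set $\Sigma\in\cF$, a set $D\subseteq C(S)$, and a map
$\cL$ from $D$ to the real Borel functions on $S$ such that
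\begin{equation}\label{int}
\int_0^t|\cL f(\omega(s))|\,ds<\infty
\qquad\text{for all } f\in D,\ t\ge0,\ \omega\in\Omega .
\end{equation}

\begin{definition}
A probability measure $P$ on $(\Omega,\cF)$ \emph{solves the MP
$(D,\cL,\Sigma,x)$} if $P(\Sigma)=P(X_0=x)=1$ and, for each $f\in D$,
\begin{equation}\label{mp}
f(X_t)-f(X_0)-\int_0^t\cL f(X_s)\,ds,\qquad t\ge0,
\end{equation}
is a local $P$-martingale.
\end{definition}

\begin{SA}
A solution $P_x$ of the MP $(D,\cL,\Sigma,x)$ is given for each $x\in S$.
\end{SA}

We use the following textbook facts, see \cite[Chapter I]{JS} and \cite{Kal}. A
local martingale that starts at a constant and is bounded below (above) is a
supermartingale (submartingale). A continuous local martingale of finite
variation is constant. A right-continuous $(\cF^o_t)$-martingale is an
$(\cF_t)$-martingale. Finally, if one of two semimartingales $A,B$ has finite
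variation and one of them is continuous, then the \emph{product rule}
$d(AB)=A_-\,dB+B_-\,dA$ holds.

\subsection{The Feller Properties}
For bounded Borel $f$ and $\alpha>0$ put
\[
T_tf(x)\triangleq E_x[f(X_t)],\qquad
R_\alpha f(x)\triangleq E_x\Big[\int_0^\infty e^{-\alpha s}f(X_s)\,ds\Big].
\]
The family $(P_x)$ is \emph{Markov} if $x\mapsto P_x(G)$ is Borel and
$P_x(X_{t+\cdot}\in G\,|\,\cF_t)=P_{X_t}(G)$ a.s.\ for all $G\in\cF$, $x\in S$
and $t\ge0$. A Markov family is \emph{$C_b$-Feller} if every $T_t$ preserves
$C_b(S)$. A $C_b$-Feller family is \emph{Feller-Dynkin} if every $T_t$ preserves
the space $C_0(S)$ of continuous functions vanishing at infinity. In the last
case $R_\alpha=\int_0^\infty e^{-\alpha s}T_s\,ds$ preserves $C_0(S)$ too, by
dominated convergence.

\section{The Lyapunov Criteria}\label{s3}

For $u\in C(S)$, a Borel function $v$ that is integrable along paths as in
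\eqref{int}, and $\alpha\ge0$, write
\[
M^\alpha_t(u,v)\triangleq e^{-\alpha t}u(X_t)-u(X_0)
+\int_0^te^{-\alpha s}(\alpha u-v)(X_s)\,ds .
\]
Thus \eqref{mp} is $M^0(f,\cL f)$. The product rule gives
$dM^\alpha_t=e^{-\alpha t}dM^0_t$, so that
\begin{equation}\label{disc}
M^\alpha(u,v)\text{ is a local martingale if and only if }M^0(u,v)\text{ is.}
\end{equation}

A \emph{Lyapunov function} for a compact set $K$ is a non-negative
$V\in D\cap C_0(S)$ such that $V>0$ on $K$ and $\cL V\le cV$ for some $c>0$.

\begin{theorem}\label{t1}
Let $t\ge0$ be such that $T_t(C_0(S))\subseteq C(S)$. If every compact set has a
Lyapunov function, then $T_t(C_0(S))\subseteq C_0(S)$.
\end{theorem}

\begin{proof}
Let $f\in C_0(S)$ and $\varepsilon>0$, and let $V$ be a Lyapunov function for
$\{|f|\ge\varepsilon\}$. Then $|f|\le\varepsilon+\kappa V$ for some $\kappa>0$.
Under $P_x$ the local martingale $M^c(V,\cL V)$ satisfies
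$M^c_s\ge e^{-cs}V(X_s)-V(x)\ge-V(x)$. It is therefore a supermartingale, which
gives $T_tV\le e^{ct}V$. Hence $|T_tf|\le\varepsilon+\kappa e^{ct}V$. As
$V\in C_0(S)$ and $\varepsilon$ is arbitrary, $T_tf$ vanishes at infinity.
\end{proof}

The second criterion works in the opposite direction.

\begin{theorem}\label{t2}
Let $S$ be non-compact. Suppose that there are compact sets $K,C\subset S$, a
constant $\alpha>0$ and a bounded non-negative $U\in D$ with
\[
\cL U\ge\alpha U\ \text{ on }S\setminus K,\qquad \inf_{S\setminus C}U>0 .
\]
Then $(P_x)$ is not Feller-Dynkin.
\end{theorem}

\begin{proof}
First, $\cL U$ is bounded on $K$. Otherwise there are points $x_n\to x_\infty$
in $K$ with $|\cL U(x_n)|\ge2^n$ for $n\ge1$. The c\`adl\`ag path that equals
$x_n$ on $[1-2^{1-n},1-2^{-n})$ and $x_\infty$ on $[1,\infty)$ then violates
\eqref{int}.

By Urysohn's lemma we can thus choose a non-negative $h\in C_0(S)$ with
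$\alpha U-\cL U\le h$ on all of $S$. Under $P_x$ the local martingale
$M^\alpha(U,\cL U)$ satisfies
\[
M^\alpha_t\le e^{-\alpha t}\|U\|_\infty-U(x)+\int_0^\infty e^{-\alpha s}h(X_s)\,ds .
\]
It is bounded above, so $E_x[M^\alpha_t]\ge0$. Letting $t\to\infty$ gives
$U\le R_\alpha h$. If $(P_x)$ were Feller-Dynkin, $U$ would therefore vanish at
infinity. This is incompatible with $\inf_{S\setminus C}U>0$ on a non-compact
space.
\end{proof}

Call data $(D',\cL')$ satisfying \eqref{int} an \emph{extension} of $(D,\cL)$ if
$D\subseteq D'\subseteq C(S)$, $\cL'=\cL$ on $D$, and each $P_x$ solves the MP
$(D',\cL',\Sigma,x)$.

\begin{theorem}\label{t3}
Let $(P_x)$ be $C_b$-Feller, and let $\cL$ map $D\cap C_0(S)$ into $C_0(S)$. The
following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $(P_x)$ is Feller-Dynkin.
\item[\textup{(ii)}] In some extension of $(D,\cL)$ every compact set has a
Lyapunov function.
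\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{t1}, applied to the extension, shows that (ii) implies (i).

Assume (i). Since $S$ is $\sigma$-compact, there is a strictly positive
$h\in C_0(S)$. Then $V\triangleq R_1h$ is strictly positive and lies in
$C_0(S)$. By the Markov property,
\[
V(x)+M^1_t(V,V-h)=E_x\Big[\int_0^\infty e^{-s}h(X_s)\,ds\,\Big|\,\cF_t\Big],
\]
so $M^0(V,V-h)$ is a local $P_x$-martingale by \eqref{disc}. We add $V$ to $D$
and set $\cL'V\triangleq V-h\le V$. Then $V$ is a Lyapunov function for all
compact sets at once.

It remains to check that $\cL V=V-h$ if $V$ was already in $D$. In that case
$\int_0^t(\cL V-V+h)(X_s)\,ds$ is a difference of two local $P_x$-martingales.
It is continuous and of finite variation, hence zero. As $\cL V$ is continuous,
the right derivative at $t=0$ gives $\cL V(x)=V(x)-h(x)$.
\end{proof}

\section{Switching Diffusions}\label{s4}

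\subsection{The Setup}
Let $S_d=\{1,\dots,N\}$, $1\le N\le\infty$, be discrete, let
$S=\R^d\times S_d$, and write $X=(Y,Z)$. Denote by $\Sigma_c$ the continuous
paths in $\R^d$ and by $\Sigma_d$ the c\`adl\`ag paths in $S_d$, each with the
$\sigma$-field generated by the coordinates, and put
$\Sigma\triangleq\Sigma_c\times\Sigma_d$. Let $Q=(q_{jk})$ be a conservative
$Q$-matrix, that is, $q_{jk}\ge0$ for $j\ne k$ and
$-q_{jj}=\sum_{k\ne j}q_{jk}<\infty$.

\begin{SA}
The Markov chain with $Q$-matrix $Q$ does not explode, and its laws
$(P^\star_i)_{i\in S_d}$ on $\Sigma_d$ form a Feller-Dynkin family.
\end{SA}

Put $C\triangleq\{g\in C_0(S_d):Qg\in C_0(S_d)\}$. For $g\in C$, Dynkin's
formula for the chain says that
\[
N^g_t\triangleq g(Z_t)-g(Z_0)-\int_0^tQg(Z_s)\,ds
\]
is a $P^\star_i$-martingale.

Let $b$ and $a$ be locally bounded Borel functions on $S$, with values in $\R^d$
and in the symmetric non-negative definite $d\times d$ matrices. The diffusion
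in the fixed environment $j$ has the operator
\[
\cK^jf(x)\triangleq\langle\nabla f(x),b(x,j)\rangle
+\tfrac12\operatorname{trace}\big(\nabla^2f(x)\,a(x,j)\big).
\]
The switching diffusion is described by
\begin{align*}
D&\triangleq\{f,\ g,\ fg:\ f\in C^2_b(\R^d),\ g\in C\},\\
\cL F(x,j)&\triangleq\cK^j[F(\cdot,j)](x)+\sum_kq_{jk}F(x,k).
\end{align*}
Thus $\cL f=\cK^jf$, $\cL g=Qg$ and $\cL(fg)=g\,\cK^jf+f\,Qg$.

\subsection{Main Result}

\begin{condition}\label{cond}
For each $y\in S$ the solution $P_y$ of the MP $(D,\cL,\Sigma,y)$ is unique, and
$(P_y)$ is Markov. For each $j\in S_d$ the MPs
$(C^2_b(\R^d),\cK^j,\Sigma_c,x)$, $x\in\R^d$, have a $C_b$-Feller family of
solutions $(P^j_x)$.
\end{condition}

\begin{theorem}\label{t4}
Under Condition~\ref{cond} the family $(P_y)$ is $C_b$-Feller, and the following
are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $(P_y)_{y\in S}$ is Feller-Dynkin.
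\item[\textup{(ii)}] $(P^j_x)_{x\in\R^d}$ is Feller-Dynkin for each $j\in S_d$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 4]{C} it is assumed in addition that $(P_y)$ is $C_b$-Feller,
that $q_{jj}\ne0$ for all $j$, and that each family $(P^j_x)$ is unique and
comes from pathwise unique strong solutions.
\end{remark}

Let $(T^j_t)$ be the semigroup of $(P^j_x)$. A path $z\in\Sigma_d$ has finitely
many jumps in each bounded interval. Let $t_0=0$, let $t_n$ be the time of the
$n$-th jump ($t_n=\infty$ if there is none), and let $j_n\triangleq z(t_n)$ when
$t_n<\infty$. Define
\[
T^z_t\triangleq T^{j_0}_{t_1-t_0}\cdots T^{j_{n-1}}_{t_n-t_{n-1}}T^{j_n}_{t-t_n}
\qquad\text{for }t_n\le t<t_{n+1}.
\]
The theorem rests on the following formula, which is proved in
Section~\ref{s44}.

\begin{proposition}\label{p}
Under Condition~\ref{cond}, for all bounded Borel $F\colon S\to\R$, all
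$(x,i)\in S$ and all $t\ge0$,
\begin{equation}\label{key}
T_tF(x,i)=\int T^z_t\big[F(\cdot,z(t))\big](x)\,P^\star_i(dz).
\end{equation}
\end{proposition}

\subsection{Proof of Theorem~\ref{t4}}
Each $T^z_t$ is a finite product of positive contractions that preserve
$C_b(\R^d)$. By \eqref{key} and dominated convergence, $T_tF(\cdot,i)$ is
continuous for $F\in C_b(S)$. Hence $(P_y)$ is $C_b$-Feller.

(i) $\Rightarrow$ (ii). Fix $i\in S_d$ and a non-negative $f\in C_0(\R^d)$. The
function $F(x,j)\triangleq f(x)\mathbf 1\{j=i\}$ lies in $C_0(S)$. The paths
with no jump in $[0,t]$ have $P^\star_i$-probability $e^{q_{ii}t}$, and for them
$T^z_t=T^i_t$. Discarding all other paths in \eqref{key} gives
\[
0\le e^{q_{ii}t}\,T^i_tf(x)\le T_tF(x,i)\to0\qquad\text{as }\|x\|\to\infty .
\]
So $T^i_tf\in C_0(\R^d)$. For general $f$, take positive and negative parts.

(ii) $\Rightarrow$ (i). Let $F\in C_0(S)$. Now each $T^z_t$ preserves
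$C_0(\R^d)$, so dominated convergence in \eqref{key} gives
$T_tF(\cdot,i)\in C_0(\R^d)$ for every $i$. The function
$g(j)\triangleq\sup_x|F(x,j)|$ lies in $C_0(S_d)$, and
\[
\sup_x|T_tF(x,i)|\le E^\star_i[g(Z_t)].
\]
The right-hand side is in $C_0(S_d)$ as a function of $i$, because the chain is
Feller-Dynkin. For $\varepsilon>0$ the set $\{|T_tF|\ge\varepsilon\}$ therefore
meets only finitely many of the sets $\R^d\times\{i\}$, each in a compact set.
Thus $T_tF\in C_0(S)$. \qed

\subsection{Proof of Proposition~\ref{p}}\label{s44}
Fix $(x,i)\in S$. We construct a solution of the MP for which \eqref{key} is
evident, and then appeal to uniqueness.

\smallskip
\emph{Step 1: A deterministic environment.}
Given $z\in\Sigma_d$, draw paths $\xi_0,\xi_1,\ldots\in\Sigma_c$ one after the
other, for as long as $t_n<\infty$. Given its predecessors, $\xi_n$ has law
$P^{j_n}_{x_n}$, where $x_0\triangleq x$ and
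$x_n\triangleq\xi_{n-1}(t_n-t_{n-1})$. Let $P^z$ be the law of the continuous
path that equals $\xi_n(t-t_n)$ for $t_n\le t<t_{n+1}$.

The $t_n$ and $j_n$ are measurable in $z$, the map $(\xi,t)\mapsto\xi(t)$ is
jointly measurable, and $x\mapsto P^j_x$ is a kernel. So each drawing is made
from a kernel in $(z,\xi_0,\dots,\xi_{n-1})$, and $z\mapsto P^z$ is a kernel by
the Ionescu Tulcea theorem on composing a sequence of kernels \cite{Kal}. It has
three properties.

\begin{enumerate}
\item[(a)] \emph{For bounded Borel $f$ we have $E^z[f(Y_t)]=T^z_tf(x)$.}

To see this for $t_n\le t<t_{n+1}$, integrate out $\xi_n,\dots,\xi_0$ in this
order.

\item[(b)] \emph{For $A\in\sigma(Y_r,r\le s)$, the function $z\mapsto P^z(A)$ is
$\sigma(Z_r,r\le s)$-measurable.}

Indeed, the construction up to time $s$ is the same for $z$ and for the stopped
path $z(\cdot\wedge s)$, so $P^z(A)=P^{z(\cdot\wedge s)}(A)$.

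\item[(c)] \emph{For $f\in C^2_b(\R^d)$ and $m\in\mathbb N$ set
\begin{align*}
M^f_t&\triangleq f(Y_t)-f(Y_0)-\int_0^t\cK^{Z_s}f(Y_s)\,ds,\\
\rho_m&\triangleq\inf\{t:\|Y_t\|>m\text{ or }Z_t>m\}.
\end{align*}
With $Z$ fixed equal to $z$, the process $M^f_{\cdot\wedge\rho_m}$ is a
$P^z$-martingale for the natural filtration of $Y$.}

As $a$ and $b$ are locally bounded,
$|M^f_{t\wedge\rho_m}|\le2\|f\|_\infty+\kappa t$ with $\kappa$ independent
of~$z$. By the tower rule it suffices to check the martingale property between
$t_n$ and $t_{n+1}$. Condition on $\xi_0,\dots,\xi_{n-1}$. If $\rho_m<t_n$ or
$j_n>m$, the process is constant on this interval. Otherwise its increments
there are those of the local martingale \eqref{mp} for $f$ and $\cK^{j_n}$ along
$\xi_n$, stopped when $\|\xi_n\|$ exceeds $m$. This stopped process is bounded
on bounded intervals, so it is a martingale.
\end{enumerate}

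\emph{Step 2: Averaging over the environment.}
Define a probability measure on $\Sigma=\Sigma_c\times\Sigma_d$, and hence on
$\Omega$, by
\[
P(d\xi,dz)\triangleq P^z(d\xi)\,P^\star_i(dz).
\]
It starts at $(x,i)$. We check that \eqref{mp} is a local $P$-martingale for the
three kinds of test functions. Let $s<t$.

Let $f\in C^2_b(\R^d)$ and $A\in\cF^o_s$. Every $z$-section of $A\cap\Sigma$
lies in $\sigma(Y_r,r\le s)$. Integrating (c) over $z$ therefore gives
$E^P[(M^f_{t\wedge\rho_m}-M^f_{s\wedge\rho_m})\mathbf 1_A]=0$. The $\rho_m$ are
$(\cF_t)$-stopping times that increase to infinity, so $M^f$ is a local
$P$-martingale.

Let $g\in C$, $A\in\sigma(Y_r,r\le s)$ and $B\in\sigma(Z_r,r\le s)$. By (b) and
the martingale property of $N^g$ under $P^\star_i$,
\[
E^P\big[(N^g_t-N^g_s)\mathbf 1_{A\cap B}\big]
=E^\star_i\big[(N^g_t-N^g_s)\,P^Z(A)\,\mathbf 1_B\big]=0 .
\]
The sets $A\cap B$ form a $\pi$-system that generates $\cF^o_s$, so $N^g$ is a
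$P$-martingale.

Finally, $f(Y)$ is continuous and $g(Z)$ has finite variation. The product rule
gives
\[
d\big(f(Y_t)g(Z_t)\big)-\cL(fg)(X_t)\,dt=g(Z_{t-})\,dM^f_t+f(Y_t)\,dN^g_t ,
\]
and the right-hand side is the differential of a local martingale.

Thus $P$ solves the MP $(D,\cL,\Sigma,(x,i))$, and $P=P_{(x,i)}$ by uniqueness.
Consequently,
\[
T_tF(x,i)=\int E^z\big[F(Y_t,z(t))\big]\,P^\star_i(dz),
\]
which is \eqref{key} by (a). \qed

\begin{thebibliography}{99}

\bibitem{A} R.~Azencott, Behavior of diffusion semi-groups at infinity,
\emph{Bull. Soc. Math. France} 102 (1974), 193--240.

\bibitem{C} D.~Criens, Lyapunov criteria for the Feller-Dynkin property of
martingale problems, arXiv:1810.07102.

\bibitem{GH} R.~Griego and R.~Hersh, Theory of random evolutions with
applications to partial differential equations, \emph{Trans. Amer. Math. Soc.}
156 (1971), 405--418.

\bibitem{JS} J.~Jacod and A.~N.~Shiryaev, \emph{Limit Theorems for Stochastic
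Processes}, 2nd ed., Springer, 2003.

\bibitem{Kal} O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed.,
Springer, 2002.

\bibitem{K} T.~G.~Kurtz, A random Trotter product formula, \emph{Proc. Amer.
Math. Soc.} 35 (1972), 147--154.

\bibitem{PS} S.~Pigola and A.~G.~Setti, The Feller property on Riemannian
manifolds, arXiv:1010.1653.

\bibitem{S} J.~Shao, Strong solutions and strong Feller properties for
regime-switching diffusion processes in an infinite state space,
arXiv:1506.08946.

\bibitem{SV} D.~W.~Stroock and S.~R.~S.~Varadhan, \emph{Multidimensional
Diffusion Processes}, Springer, 1979.

\bibitem{W} R.~K.~Wojciechowski, The Feller property for graphs,
arXiv:1411.0639.

\bibitem{XZ} F.~Xi and C.~Zhu, On the martingale problem and Feller and strong
Feller properties for weakly coupled L\'evy type operators, \emph{Stochastic
Process. Appl.} 128 (2018), 4277--4308.

\end{thebibliography}

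\end{document}
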